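\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\vp}{\mathbf p}
\newcommand{\vl}{\mathbf l}
\newcommand{\vw}{\mathbf w}
\newcommand{\vk}{\mathbf k}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\mult}{mult}

\title{The degree of terminal Fano threefolds}
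\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

By a \emph{terminal Fano threefold} we mean a normal complex projective threefold $X$ with terminal singularities and ample anticanonical divisor. It is called \emph{$\QQ$-Fano} if it is also $\QQ$-factorial and has Picard number one. These two extra conditions are lost when one passes to a general fibre of a Mori fibre space, or runs the minimal model program equivariantly. So it is desirable to bound the \emph{degree} $-K_X^3$ without them. For $\QQ$-Fano threefolds the sharp bound is due to Prokhorov.

\begin{theorem}[\cite{P07}]\label{old}
A non-Gorenstein $\QQ$-Fano threefold has degree at most $125/2$, and only $\PP(1,1,1,2)$ attains this value.
\end{theorem}

Gorenstein terminal Fano threefolds are smoothable \cite{Na}, so their degree is at most $64$. For canonical singularities the sharp bound is $72$. This was proved by Prokhorov \cite{P05} in the Gorenstein case, by Jiang, Liu and Liu \cite{JLL} for $\QQ$-factorial varieties of Picard number one, and by Jiang, Zhang and Zou \cite{JZZ} in general; see also Lai \cite{Lai} for Picard number two. As far as we know, \cite{JZZ} gives the best estimate in the literature for arbitrary terminal Fano threefolds. We show that the bound of Theorem \ref{old} needs neither extra condition.

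\begin{theorem}\label{main}
Let $X$ be a terminal Fano threefold other than $\PP^3$. Then $-K_X^3\le 125/2$, with equality only for $X\simeq\PP(1,1,1,2)$.
\end{theorem}

In fact we find all terminal Fano threefolds of degree greater than $48$. The fan of $Y=\PP(1,c_1,c_2,c_3)$ is spanned by the standard basis $e_1,e_2,e_3$ of $\ZZ^3$ and by $e_0=-(c_1,c_2,c_3)$. For a finite set $\Sigma\subset\ZZ^3$, let $Y_\Sigma$ be the toric variety defined by the cones over the faces of the convex hull of $\{e_0,\dots,e_3\}\cup\Sigma$. Put
\begin{gather*}
\vp=(1,1,1),\qquad \vl=(0,1,1),\qquad \vw=(1,1,2),\\
\vk=(0,0,-1),\qquad \vk'=(0,-1,-1).
\end{gather*}
Let $Q\subset\PP^4$ be the smooth quadric and let $Q_0\subset\PP^4$ be the cone over a smooth quadric surface.

\begin{theorem}\label{class}
Up to isomorphism there are exactly $25$ terminal Fano threefolds with $-K_X^3>48$. They are $Q$, $Q_0$ and $\PP^1\times\PP^2$, of degree $54$; the blowup of the vertex of $Q_0$, of degree $52$; and the following $21$ varieties $Y_\Sigma$.
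\[
\begin{array}{|l|c||l|c||l|c|}
\hline
\multicolumn{2}{|c||}{Y=\PP^3}&\multicolumn{2}{c||}{Y=\PP(1,1,1,2)}&\multicolumn{2}{c|}{Y=\PP(1,1,2,3)}\\
\hline
\Sigma&-K^3&\Sigma&-K^3&\Sigma&-K^3\\
\hline
\varnothing&64&\varnothing&125/2&\varnothing&343/6\\
\vp&56&\vk&62&\vk&57\\
\vl&54&\vp&109/2&\vk'&170/3\\
\vp,\vl&50&\vk,\vp&54&\vk,\vk'&113/2\\
&&\vl&101/2&\vp&295/6\\
&&\vk,\vl&50&\vk,\vp&49\\
&&\vw&49&\vk',\vp&146/3\\
&&\vk,\vw&97/2&\vk,\vk',\vp&97/2\\
&&\vp,\vw&97/2&&\\
\hline
\end{array}
\]
\end{theorem}

Theorem \ref{main} and the next statement can be read off from this list.

\begin{corollary}
Let $X$ be a terminal Fano threefold.
\begin{enumerate}
\item If $X$ is neither toric nor isomorphic to $Q$, then $-K_X^3\le48$.
\item For $\rk\Cl X=1,2,3,4$ the largest degree is $64$, $62$, $113/2$, $97/2$, respectively. If $\rk\Cl X\ge5$, then $-K_X^3\le48$.
\end{enumerate}
\end{corollary}

The bound in (1) is attained by the variety of complete flags in $\CC^3$. Theorem \ref{main} fails for canonical singularities even in the non-Gorenstein case: $\PP(1,1,3,5)$ has degree $200/3$.

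We outline the proof. As in \cite{JZZ}, we contract divisors of $X$ for as long as possible and arrive at a variety $Y$ on which every effective divisor is movable. In Section \ref{s3} we observe that all birational contractions of $X$ are terminal. Hence \emph{each} contracted divisor, taken by itself, is a Mori extraction of $Y$. In Sections \ref{s4} and \ref{s5} we show that there are six possibilities for $Y$. For $\QQ$-Fano threefolds of Fano index at least $2$ we quote the partly computer-assisted results of \cite{P10}, \cite{P13}, \cite{PR}; no further computer search is used. In Section \ref{s6} we determine the contracted divisors, using the theorems of Kawamata and Kawakita and a count of monomials.

\section{Preliminaries}

\subsection{Notation}
The ground field is $\CC$, and we use the terminology of \cite{KM}. A prime divisor over a variety $Y$ is identified with its valuation $v$. Its discrepancy is $a(v,Y)$, and $v(D)$ is its coefficient in the pull-back of a $\QQ$-Cartier divisor $D$. A divisor is \emph{movable} if some positive multiple defines a non-empty linear system without fixed components.

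On a $\QQ$-Fano threefold $Y$ we denote by $A$ an ample generator of $\Cl Y$ modulo torsion. The index $q(Y)$ and the genus $g(Y)$ are defined by $-K_Y\qq q(Y)A$ and $g(Y)=h^0(-K_Y)-2$.

\subsection{Riemann--Roch formula}
Let $Y$ be a terminal threefold with $-K_Y$ nef and big, and let $D$ be a $\QQ$-Cartier Weil divisor. At a point $P$ of type $(r,b)$ in the basket of $Y$ we have $D\sim iK$ for some $0\le i<r$. Put $\phi(j)=\overline{bj}\,(r-\overline{bj})/2r$, where the bar denotes the residue modulo $r$, and put $\phi_P(D)=\phi(i)$. The local term in Reid's formula \cite{Re} is
\[
c_P(D)=-i\,\frac{r^2-1}{12r}+\sum_{j=1}^{i-1}\phi(j).
\]
Since $\phi(j)=\phi(r-j)$ and $\sum_{j=1}^{r-1}\phi(j)=(r^2-1)/12$, we have $c_P(D)+c_P(-D)=-\phi_P(D)$. Adding the formulas for $D$ and $-D$ gives
\begin{equation}\label{RR}
\chi(D)+\chi(-D)=2-\tfrac12K_Y\cdot D^2-\sum_P\phi_P(D).
\end{equation}
The last sum vanishes only if $D$ is Cartier. Put $\sigma=\sum_P(r_P-1/r_P)$, so that $\sigma=24+K_Y\cdot c_2(Y)$ by \cite{Re}. As $\phi(j)\le r/8\le(r-1/r)/6$, we get
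\begin{equation}\label{corr}
0\le\sum_P\phi_P(D)\le\sigma/6.
\end{equation}
For $D=-K_Y$, Kawamata--Viehweg vanishing now yields
\begin{equation}\label{genus}
h^0(-K_Y)\ge 3-\tfrac12K_Y^3-\sigma/6.
\end{equation}

\begin{theorem}[{\cite{Ka92}; see \cite[\S2]{P07}}]\label{BM}
Let $Y$ be a $\QQ$-Fano threefold. Then $\sigma\le24$. If $q(Y)=1$, then $-K_Y^3\le3(24-\sigma)$. If $q(Y)=2$, then $-K_Y^3\le\frac{16}5(24-\sigma)$.
\end{theorem}

\begin{theorem}[\cite{P10}, \cite{P13}, \cite{PR}]\label{known}
Let $Y$ be a $\QQ$-Fano threefold and let $q=q(Y)$. Then $q\le19$, and the following hold.
\begin{enumerate}
\item If $q\ge9$ and $g(Y)>10$, then $Y$ is among $\PP(3,4,5,7)$, $\PP(2,3,5,7)$, $\PP(1,3,4,5)$, $\PP(1,2,3,5)$ and $Y_6\subset\PP(1,2,3,4,5)$. In particular, $-K_Y^3\le1331/30$.
\item If $3\le q\le8$ and $g(Y)>21$, then $Y$ is $\PP^3$, $Q$, $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$, or it is among the hypersurfaces
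\begin{gather*}
Y_3\subset\PP(1^4,2),\quad Y_4\subset\PP(1^3,2,3),\quad Y_4\subset\PP(1^2,2^2,3),\\
Y_6\subset\PP(1^2,2,3,5),\quad Y_6\subset\PP(1,2,3^2,5),\quad Y_{10}\subset\PP(1,2,3,5,7).
\end{gather*}
These hypersurfaces have $-K_Y^3\le216/5$.
\item If $q=2$, $-K_Y\sim2A$ and $Y$ is not Gorenstein, then $h^0(A)\le5$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Ka96}, \cite{Kk01}]\label{extr}
Let $Y'\to Y$ be a Mori extremal divisorial contraction of terminal $\QQ$-factorial threefolds, with exceptional divisor $v$.
\begin{enumerate}
\item If the centre of $v$ contains a quotient point of type $\frac1r(1,b,r-b)$, then the contraction is the weighted blowup of that point with these weights \textup(the Kawamata blowup\textup).
\item If the centre is a smooth point, then in suitable local coordinates the contraction is the weighted blowup with weights $(1,a,b)$, where $a\le b$ are coprime.
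\end{enumerate}
\end{theorem}

In case (2) we say that $v$ has \emph{type} $(1,a,b)$. If the centre is a curve, then the contraction is generically its blowup, and we say that $v$ has type $(0,1,1)$. Thus a divisor of type $n=(n_1,n_2,n_3)$ is monomial with weights $n$ at a general point of its centre, and its discrepancy is $n_1+n_2+n_3-1$.

\subsection{Conic bundles}\label{conic}
Let $f\colon Y\to Z$ be a terminal three-dimensional Mori fibre space over a surface. For a general very ample curve $\Gamma\subset Z$, the surface $G=f^{-1}(\Gamma)$ is smooth, and
\[
K_Y^2\cdot G=K_G^2+4\Gamma^2\le8-8p_a(\Gamma)+4\Gamma^2=-4K_Z\cdot\Gamma.
\]
Hence for every ample $\QQ$-divisor $L$ on $Z$ we have
\begin{equation}\label{conicineq}
K_Y^2\cdot f^*L\le-4K_Z\cdot L.
\end{equation}
Suppose that $Y$ is rationally connected and $\rho(Y)=2$. Then $Z$ is a Du Val del Pezzo surface of Picard number one \cite{MP}. So $Z$ is $\PP^2$, or $\PP(1,1,2)$, or else $K_Z^2\le6$ and $Z$ contains a curve of anticanonical degree $1$ (see \cite[\S2.2]{PR}). We note two consequences.
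\begin{enumerate}
\item There is an ample Weil divisor $\Theta$ with $-K_Z\cdot\Theta=3$ if $Z\simeq\PP^2$, and with $-K_Z\cdot\Theta\le2$ otherwise.
\item There is an ample base point free system $|\Gamma|$ with $-K_Z\cdot\Gamma\le6$. Take $|\OO(1)|$ on $\PP^2$, $|\OO(2)|$ on $\PP(1,1,2)$, $|-K_Z|$ if $2\le K_Z^2\le6$, and $|-2K_Z|$ if $K_Z^2=1$.
\end{enumerate}

\section{Birational contractions}\label{s3}

\subsection{}
Let $X$ be a terminal Fano threefold. A \emph{model} of $X$ is a normal projective variety $Y$ with $K_Y$ $\QQ$-Cartier, together with a birational map $X\dashrightarrow Y$ whose inverse contracts no divisor. Let $\Sigma(Y)$ be the finite set of prime divisors of $X$ contracted by this map.

Let $D\qq-K_X$ be an effective $\QQ$-divisor and let $D_Y$ be its push-forward. For a suitable $m$, one and the same rational $m$-canonical form has divisor $-mD$ on $X$ and $-mD_Y$ on $Y$. Computing its order along $v$, we obtain
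\begin{equation}\label{crep}
v(D_Y)-a(v,Y)=v(D)-a(v,X).
\end{equation}
Since $-K_X$ is ample, we can choose $D$ with $v(D)=0$. Hence
\begin{equation}\label{mu}
\mu_Y(v):=\min_D v(D_Y)=a(v,Y)-a(v,X)\ge0.
\end{equation}

The canonical analogue of the next lemma is in \cite[\S3]{JZZ}. For related statements on central models see \cite{PS}.

\begin{lemma}\label{term}
Every model $Y$ is terminal. If $v$ is exceptional over $Y$, then $\mu_Y(v)\le a(v,Y)$, and equality holds exactly when $v\in\Sigma(Y)$.
\end{lemma}

\begin{proof}
Let $v$ be exceptional over $Y$. If $v\notin\Sigma(Y)$, then $v$ is exceptional over $X$. So $a(v,X)>0$, and $a(v,Y)>\mu_Y(v)\ge0$ by \eqref{mu}.

If $v\in\Sigma(Y)$, then $a(v,Y)=\mu_Y(v)$. Suppose that this number is zero. Take $m$ such that $-mK_X$ is very ample and $mK_Y$ is Cartier. The transform of $|-mK_X|$ on $Y$ is then free at the generic point of the centre of $v$. So $Y\dashrightarrow X$ is a morphism at that point, and the centre of $v$ on $X$ has dimension at most one. This contradicts $v\in\Sigma(Y)$.
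\end{proof}

Let $mD$ be a general member of a very ample system $|-mK_X|$ with $m\ge2$. By \eqref{crep} the pair $(Y,D_Y)$ is klt, and all $v\in\Sigma(Y)$ have discrepancy zero with respect to it. Moreover, $K_Y+D_Y\qq0$ and $D_Y$ is big. Thus $Y$ is of Fano type. In particular it is rationally connected, and if it is $\QQ$-factorial then it is a Mori dream space \cite[Cor.~1.3.2]{BCHM}.

\begin{corollary}\label{each}
Let $Y$ be a $\QQ$-factorial model. Then every $v\in\Sigma(Y)$ is the exceptional divisor of a Mori extremal contraction $Y'\to Y$, where $Y'$ is a terminal $\QQ$-factorial model.
\end{corollary}

\begin{proof}
By \cite[Cor.~1.4.3]{BCHM} applied to $(Y,D_Y)$, there is a projective birational morphism $Y'\to Y$ with $Y'$ $\QQ$-factorial whose only exceptional divisor is $v$. Its relative Picard number is one. The variety $Y'$ is a model of $X$, so it is terminal. Since $a(v,Y)>0$, the divisor $-K_{Y'}$ is ample over $Y$.
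\end{proof}

\subsection{Choice of a model}\label{choice}
Among the $\QQ$-factorial models of $X$ choose $Y$ with the least Picard number. Then no small $\QQ$-factorial modification of $Y$ has a divisorial contraction. By \cite{HK}, every effective divisor on $Y$ is therefore movable and becomes semiample on such a modification. So we may assume that $-K_Y$ is nef and big. As $H^0(-mK_X)\subset H^0(-mK_Y)$, we have
\[
-K_Y^3\ge-K_X^3.
\]
If $\rho(Y)=1$, then $Y$ is a $\QQ$-Fano threefold. In this case we choose it so that $q(Y)$ is as large as possible.

\section{Case $\rho(Y)=1$}\label{s4}

\begin{proposition}\label{rank1}
A $\QQ$-Fano threefold $Y$ with $-K_Y^3>48$ is isomorphic to $\PP^3$, $Q$, $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$.
\end{proposition}

The proof occupies this section. By \eqref{genus} and Theorem \ref{BM} we have $g(Y)>21$. So for $q(Y)\ge3$ the assertion follows from Theorem \ref{known}.

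If $Y$ is Gorenstein, it has a smoothing with the same degree, Picard group and Fano index \cite{Na}, \cite{JR}. A smooth Fano threefold of Picard number one and index at most $2$ has degree at most $40$ \cite{IP}, so $q(Y)\ge3$. It remains to exclude non-Gorenstein $Y$ with $q(Y)\le2$.

\subsection{Case $q(Y)=2$}
Theorem \ref{BM} gives $\sigma<9$, so the sum in \eqref{corr} is less than $3/2$. A non-zero torsion class $T\in\Cl Y$ would have $\chi(\pm T)=0$, and then \eqref{RR} would give $\sum\phi_P(T)=2$. Hence there is no torsion and $-K_Y\sim2A$. Since $\chi(-A)=0$, formula \eqref{RR} gives $h^0(A)>2+A^3-3/2>6$. This contradicts Theorem \ref{known}(3).

\subsection{Case $q(Y)=1$}
We use the link of Alexeev \cite{Al}, as in \cite{P07}, but for a subsystem of $|-K_Y|$. Here $\sigma<8$, so $h^0(-K_Y)\ge26$ by \eqref{genus}. Since $q(Y)=1$, every member of $|-K_Y|$ is a prime divisor.

\begin{claim}
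There is a linear system $\HH\subset|-K_Y|$ with $\dim\HH\ge21$ such that $(Y,\HH)$ is not canonical.
\end{claim}

\begin{proof}
Take a point $P\in Y$ of index $r>1$. By \cite{Ka93} there is a divisor $v$ with centre $P$ and $a(v,Y)=1/r$. The index one cover of $(Y,P)$ is a hypersurface germ, so its maximal ideal $\mm$ satisfies $\dim\mm/\mm^2\le4$. Extend $v$ to the cover. If $\psi\in\mm$ is semi-invariant, then $\psi^r$ is a function on $Y$ vanishing at $P$, so $v(\psi)\ge1/r$. Hence $v\ge2/r$ on $\mm^2$.

Sections of $-K_Y$ are locally semi-invariant functions of non-trivial weight, so they lie in $\mm$. Those lying in $\mm^2$ form a space of dimension at least $22$, which defines $\HH$.
\end{proof}

Let $c<1$ be the canonical threshold of $(Y,\HH)$. Take an extremal $(K_Y+c\HH)$-crepant blowup $\tilde Y\to Y$ with exceptional divisor $E$, and run the $(K+c\HH)$-MMP. We get a link
\[
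Y\longleftarrow\tilde Y\dashrightarrow\bar Y\overset f\longrightarrow Z
\]
with the following properties (see \cite[\S3]{P07}, \cite[\S2]{PR}). The middle map is a small modification of terminal $\QQ$-factorial threefolds of Picard number two, and $f$ is a Mori extremal contraction. If $f$ is birational, it does not contract $\bar E$; otherwise $\bar E$ dominates $Z$. Here bars denote proper transforms. We have
\begin{equation}\label{link}
-K_{\bar Y}\sim\bar\HH+\alpha\bar E,\qquad\alpha\in\ZZ_{>0}.
\end{equation}
The divisor $-K_{\bar Y}$ is movable, because $-K_{\tilde Y}$ is the sum of $c\tilde\HH$ and the pull-back of $-(1-c)K_Y$.

Let $G$ be a prime divisor on $\bar Y$, or on $Z$ if $f$ is birational, which is not exceptional over $Y$. The members of $\HH$ are prime, so at most one member of the transformed system contains $G$. Therefore
\begin{equation}\label{trace}
\text{the trace of $\HH$ on $G$ has dimension at least $20$.}
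\end{equation}

\emph{Suppose that $Z$ is a curve.} A general fibre $G$ is a smooth del Pezzo surface, so $\dim|-K_G|\le9$. By \eqref{link} this contradicts \eqref{trace}.

\emph{Suppose that $Z$ is a surface.} Take a general $\Gamma$ as in \ref{conic}(2). Let $G=f^{-1}(\Gamma)$, a smooth surface, and let $C$ be a general fibre of $G\to\Gamma$. Put $L=-K_{\bar Y}|_G$ and $M=\bar\HH|_G$. Since $G$ is general in a free system, $L$ is nef and $M$ has no fixed components. By \eqref{link} and \eqref{conicineq},
\[
M\cdot C\le1,\qquad L\cdot M\le L^2\le24.
\]
If $M$ is composed of a pencil, then $M\equiv jC'$ for a moving curve $C'$, and $j\ge20$ by \eqref{trace}. Then $C'\cdot C=0$, so $C'\equiv C$ and $L\cdot M=2j\ge40$, which is impossible. Hence $M$ maps $G$ onto a surface spanning a projective space of dimension at least $20$. Thus $M^2\ge19$ and $M\cdot C=1$. Now $(L-2M)\cdot C=0$, so $(L-2M)^2\le0$ by the Hodge index theorem. This gives the contradiction
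\[
76\le4M^2\le4L\cdot M-L^2\le3L^2\le72.
\]

\emph{Suppose that $f$ is birational.} Then $Z$ is a $\QQ$-Fano threefold; put $q=q(Z)$. By \eqref{link}, a member $M$ of the transform of $\HH$ on $Z$ satisfies $M\qq jA$ with $0<j<q$. Thus $\chi(-M)=0$ and $\chi(M)=h^0(M)\ge22$. From \eqref{RR} we get
\[
-K_Z^3\ge40\,(q/j)^2\ge40\,q^2/(q-1)^2.
\]
In particular, $g(Z)>17$ by \eqref{genus}. Since $q\le19$ and $40\,(19/18)^2>1331/30$, Theorem \ref{known}(1) shows that $q\le8$. Then $-K_Z^3\ge40\,(8/7)^2>48$. As $q\ge2$, the cases already treated show that $Z$ is $\PP^3$, $Q$, $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$. For a general $G\in|A|$ and $j<q$, the trace of $|jA|$ on $G$ has dimension at most $9$, $8$, $8$, $6$, respectively. This contradicts \eqref{trace} and proves Proposition \ref{rank1}.\qed

\section{Case $\rho(Y)\ge2$}\label{s5}

\begin{proposition}\label{rank2}
Let $Y$ be as in \ref{choice}, with $\rho(Y)\ge2$ and $-K_Y^3>48$. Then $Y$ is $\PP^1\times\PP^2$ or a small resolution of $Q_0$.
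\end{proposition}

\subsection{}
We begin the proof with an estimate of the kind used in \cite{Lai} and \cite[\S4]{JZZ}. By \ref{choice}, the cone $\Eff(Y)$ of effective divisors is the union of the nef cones of the small $\QQ$-factorial modifications of $Y$. So each facet of $\Eff(Y)$ gives such a modification $Y'$ and a contraction $f\colon Y'\to Z$ of fibre type with $\rho(Y'/Z)=1$. The facet consists of the pull-backs of effective classes on $Z$. As $Y'$ is terminal by Lemma \ref{term} and $-K_{Y'}$ is big, $f$ is a Mori fibre space. We use the same letter for corresponding divisors on $Y$ and $Y'$. If $D$ is nef on $Y'$, then
\begin{equation}\label{compare}
K_Y^2\cdot D\le K_{Y'}^2\cdot D.
\end{equation}
Indeed, on a common resolution let $H$, $H'$, $N$ be the pull-backs of $-K_Y$, of $-K_{Y'}$, and of $D$ from $Y'$. By the negativity lemma, $H'-H$ is effective and exceptional. Hence $H^2\cdot N\le H\cdot H'\cdot N=H'^2\cdot N$.

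\subsection{Case $\rho(Y)\ge3$}
For every facet we have $\rho(Z)\ge2$, so $Z$ is a surface. It contains no negative curve, since the preimage of such a curve would not be movable. Thus the nef and effective cones of $Z$ coincide. This cone is a face of the nef cone of $Y'$, so it is spanned by finitely many semiample classes. Each of its facets therefore defines a morphism onto a curve, and so is a ray. It follows that $\rho(Z)=2$ and $\rho(Y)=3$.

Each extremal ray of $\Eff(Y)$ is thus spanned by a general fibre $D$ of some composition $Y'\to Z\to\PP^1$. The surface $D$ is smooth and has a $\PP^1$-fibration, so $K_Y^2\cdot D\le K_D^2\le8$ by \eqref{compare}. Write $-K_Y\equiv a_1D_1+a_2D_2+a_3D_3$ with three such divisors and $a_i\ge0$. For each $i$, take a facet not containing $D_i$ and a general fibre $C$ of its conic bundle. Then $D_i\cdot C\ge1$, $D_j\cdot C\ge0$ for all $j$, and $-K\cdot C=2$. So $a_i\le2$. Hence $-K_Y^3\le3\cdot2\cdot8=48$, a contradiction.

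\subsection{Case $\rho(Y)=2$}
There are two Mori fibre spaces $f_i\colon Y_i\to Z_i$, with general fibres $F_i$. Put $D_i=F_i$ if $Z_i=\PP^1$. If $Z_i$ is a surface, put $D_i=f_i^*\Theta$ with $\Theta$ as in \ref{conic}(1). These are integral Weil divisors. By \eqref{compare} and \eqref{conicineq}, the number $\delta_i=K_Y^2\cdot D_i$ is at most $9$ if $Z_i=\PP^1$, at most $12$ if $Z_i=\PP^2$, and at most $8$ otherwise. Write $-K_Y\equiv a_1D_1+a_2D_2$. Then
\begin{equation}\label{sum}
48<-K_Y^3=a_1\delta_1+a_2\delta_2.
\end{equation}
We have $-K_{F_2}\equiv a_1D_1|_{F_2}$, and $D_1|_{F_2}$ is Cartier. So either $a_1\le2$, or $a_1=3$, $F_2\simeq\PP^2$ and $D_1|_{F_2}$ is the class of a line. The same holds with the indices exchanged. By \eqref{sum} we may assume that $a_1=3$, and then $\delta_2\le9$.

\begin{claim}
If $Z_1$ is a surface, then $Y\simeq\PP^2\times\PP^1$.
\end{claim}

\begin{proof}
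Here $a_2=2/(D_2\cdot F_1)$. So \eqref{sum} forces $D_2\cdot F_1=1$ and $Z_1=\PP^2$. The map $\psi=(f_1,f_2)\colon Y\dashrightarrow\PP^2\times\PP^1$ is an isomorphism on the generic fibre of $f_1$, hence birational. On the generic fibre of $f_2$ it is birational and given by linear forms, so it is an isomorphism there too. No prime divisor is vertical for both $f_1$ and $f_2$. Therefore $\psi$ contracts no divisor. As the Picard numbers agree, $\psi$ is an isomorphism in codimension one. Finally, $\PP^2\times\PP^1$ has no non-trivial small modifications.
\end{proof}

\begin{claim}
If $Z_1$ is a curve, then $Y$ is a small resolution of $Q_0$.
\end{claim}

\begin{proof}
By \eqref{sum} we have $a_2=3$ and $-K_Y^3\le54$. So $-K_Y\equiv3L$, where $L=D_1+D_2$ and $L^3\le2$. We first show that $h^0(L)=5$.

The anticanonical model $W$ of $Y$ is a model of $X$. Hence it is a terminal Fano threefold, and the crepant morphism $Y\to W$ is small. Apply Lemma \ref{term} to $W$ and its model $Y_2$. For $m$ large and divisible, it shows that $\MM=|-mK_{Y_2}|$ has multiplicity less than $m$ along every curve.

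Put $F=F_2\simeq\PP^2$. Let $m\Delta$ be a general member of $\MM|_F$, and let $\Lambda$ be a general line in the pencil cut out by $|D_1|$. Since $F$ is general, $\mult_x\Delta<1$ for all $x\in F$. Since $\Lambda$ is general, $(\Delta\cdot\Lambda)_x<1$ for all $x\in\Lambda$. By inversion of adjunction, $(F,\Delta+\Lambda)$ is plt.

Take a log resolution $\pi\colon T\to Y_2$ of $\MM$ and $|D_1|$, and let $F_T$ be the preimage of $F$. We can write $\pi^*(D_1-K_{Y_2})\qq N+\Phi$. Here $\Phi$ is the fixed part of $\pi^*|D_1|$ plus $1/m$ times the fixed part of $\pi^*\MM$, and $N$ is nef and big. The divisor $\Phi$ is exceptional. Put
\[
B=K_T+F_T+\lceil\pi^*(D_1-K_{Y_2})-\Phi\rceil.
\]
Then $\pi_*B\sim L$, and $H^1(T,B-F_T)=0$ by Kawamata--Viehweg vanishing. Furthermore,
\[
B|_{F_T}\sim\pi^*\Lambda+K_{F_T/F}-\lfloor\Phi|_{F_T}\rfloor,
\]
and $K_{F_T/F}-\lfloor\Phi|_{F_T}\rfloor\ge0$ because $(F,\Delta+\Lambda)$ is plt. Hence the restriction $H^0(Y_2,L)\to H^0(F,\OO(1))$ is onto. Its kernel is $H^0(D_1)$, of dimension $2$. So $h^0(L)=5$.

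On $Y$ we have $\chi(L)=h^0(L)$ and $\chi(-L)=0$. Thus \eqref{RR} reads $5=2+\frac32L^3-\sum\phi_P(L)$. Therefore $L^3=2$ and $L$ is Cartier. By the base point free theorem, $L$ comes from an ample Cartier divisor on $W$ of degree $2$ with five sections. So $W$ is a quadric in $\PP^4$ by \cite{Fu}. It is terminal and $\rk\Cl W=2$, so $W\simeq Q_0$.
\end{proof}

This proves Proposition \ref{rank2}.

\section{Proof of the main theorem}\label{s6}

\subsection{}
Let $X$ be a terminal Fano threefold with $-K_X^3>48$. Choose $Y$ as in \ref{choice} and put $\Sigma=\Sigma(Y)$. Then $Y$ is one of the six varieties of Propositions \ref{rank1} and \ref{rank2}, and all its singularities are cyclic quotients. By Corollary \ref{each} and Theorem \ref{extr}, each $v\in\Sigma$ is either a Kawamata divisor, or has its centre in the smooth locus and is of type $(0,1,1)$ or $(1,a,b)$.

Below, $m$ is large and divisible, and $R_m=H^0(-mK_X)\subset H^0(-mK_Y)$. By Lemma \ref{term},
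\[
v(s)\ge m\,a(v,Y)\qquad\text{for all } s\in R_m,\ v\in\Sigma.
\]
Put $\lambda=(-K_Y)^3-(-K_X)^3$. The codimension of $R_m$ is $\lambda m^3/6+O(m^2)$.

We write $\Vol$ for six times the Euclidean volume in $\RR^3$, and set
\begin{align*}
S_c&=\{u\in\RR^3_{\ge0}\mid u_1+u_2+u_3\le c\},\\
T_n&=\{u\in\RR^3_{\ge0}\mid\langle n,u\rangle\le n_1+n_2+n_3-1\}.
\end{align*}
Thus $\Vol S_c=c^3$ and $T_{(1,1,1)}=S_2$.

\begin{lemma}\label{loss}
Let $v\in\Sigma$ have type $n$ and let $x$ be a general point of its centre. Fix local coordinates $t_1,t_2,t_3$ and a trivialization of $-K_Y$ at $x$. Let $P\subset\RR^3_{\ge0}$ be a polytope such that $H^0(-mK_Y)$ contains all monomials $t^u$ with $u\in mP\cap\ZZ^3$. Then $\lambda\ge\min_\tau\Vol(\tau P\cap T_n)$, where $\tau$ runs over the permutations of coordinates.
\end{lemma}

\begin{proof}
Let $V$ be the span of these monomials, and let $N$ exceed their degrees. Put $J=\{\psi\mid v(\psi)\ge m\,a(v,Y)\}+\mm_x^N$. The codimension of $R_m$ is at least the rank of $V\to\OO_x/J$. The torus rescaling the $t_i$ acts on $\OO_x/\mm_x^N$ and preserves $V$. So this rank does not increase when $J$ is replaced by a limit of its translates.

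A limit under homotheties replaces the coordinates defining $v$ by their linear parts. The resulting ideal depends only on a flag in $\mm_x/\mm_x^2$, and a general one-parameter subgroup degenerates this flag to a coordinate flag. After that, the rank is the number of monomials of $V$ whose weight, for some permutation of $n$, is less than $m\,a(v,Y)$. Now let $m\to\infty$.
\end{proof}

\begin{lemma}\label{vols}
Let $n=(1,a,b)$ with $1\le a<b$.
\begin{enumerate}
\item $\Vol(T_n\cap S_{7/3})\ge260/27$.
\item If $a+b\ge4$, then $\Vol(T_n\cap S_4)>16$, and for each $j$
\[
\Vol\bigl(T_n\cap\{u_1+u_2+u_3+u_j\le5\}\bigr)>29/2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\langle n,u\rangle=(u_1+u_2+2u_3)+(a-1)(u_2+u_3)+(b-a-1)u_3$. So $T_n$ contains $T_{(1,1,2)}\cap\{u_2+u_3\le2,\ u_3\le1\}$. Slice this set by $u_3=z$ and put $s=\min(7/3-z,\,3-2z)$. Its intersection with $S_{7/3}$ has volume
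\[
3\int_0^1\bigl(s^2-(s+z-2)^2\bigr)\,dz=\frac{260}{27}.
\]

(2) If $a=1$, then $T_n$ contains $T_{(1,1,3)}\cap\{u_3\le1\}$, of volume $21$. If $a\ge2$, then as in (1) it contains $T_{(1,2,3)}\cap\{u_2+u_3\le2,\ u_3\le1\}$, of volume $19$. Each of the inequalities in the statement cuts off at most one corner of the simplices $T_{(1,1,3)}$ and $T_{(1,2,3)}$. The volumes cut off are
\[
\begin{array}{c|cccc}
&S_4&j=1&j=2&j=3\\ \hline
T_{(1,1,3)}&0&27/10&27/10&0\\
T_{(1,2,3)}&1/2&25/6&0&0
\end{array}
\]
It remains to note that $19-1/2>16$ and $19-25/6>29/2$.
\end{proof}

\subsection{Cases of degree $54$}
Let $Y$ be $Q$, $\PP^1\times\PP^2$, or a small resolution of $Q_0$ with exceptional curve $C_0$. Then $\lambda<6$. Lemma \ref{loss} applies with the following polytopes:
\begin{itemize}
\item $P=S_3$ at points of $Q$ and at smooth points of $Q_0$;
\item $P=\{u_1\le2,\ u_2+u_3\le3\}$ at points of $\PP^1\times\PP^2$;
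\item $P=\{u_1\le u_2+u_3\le3\}$ at points of $C_0$, in a chart where $Y\to Q_0$ is given by $(t_2,t_3,t_1t_2,t_1t_3)$.
\end{itemize}
In each case $\Vol(S_c\setminus P)\le c^3/4$ for $c=2$ and $c=7/3$. So a divisor of type $(1,1,1)$ gives $\lambda\ge8-2=6$. Any other divisor centred at a point gives $\lambda\ge260/27-343/108>6$ by Lemma \ref{vols}(1).

For a divisor centred at a curve other than $C_0$ we use the first two polytopes. The volume of $\tau P\cap T_{(0,1,1)}$ is $7$ for the first, and $6$ or $8$ for the second. Again $\lambda\ge6$.

Thus $\Sigma$ is empty or consists of the exceptional divisor of the blowup of $C_0$. Fano varieties that are isomorphic in codimension one are isomorphic. Hence $X$ is $Q$, $\PP^1\times\PP^2$, $Q_0$, or the blowup of the vertex of $Q_0$. The last is a smooth Fano threefold of degree $52$.

\subsection{Weighted projective spaces}\label{wps}
Now let $Y=\PP(1,c_1,c_2,c_3)$, with coordinates $x_0,\dots,x_3$ and index $q$. Let $B$ be the base locus of $|A|$. We have:
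\[
\begin{array}{c|c|c|c|c}
Y&q&\text{bound}&B&\text{Kawamata divisors}\\ \hline
\PP^3&4&\lambda<16&\varnothing&\text{none}\\
\PP(1,1,1,2)&5&\lambda<29/2&\text{the vertex}&\vk\\
\PP(1,1,2,3)&7&\lambda<55/6&\{x_0=x_1=0\}&\vk,\ \vk'
\end{array}
\]
Here a primitive vector of $\ZZ^3$ is identified with the corresponding toric valuation. For a general choice of the linear form $x_0$, the chart $U=\{x_0\ne0\}\simeq\CC^3$ contains any prescribed finite subset of $Y\setminus B$. On $U$, the space $H^0(-mK_Y)$ consists of the polynomials of weighted degree at most $qm$. Translations of $U$ extend to automorphisms of $Y$. So Lemma \ref{loss} applies at every point outside $B$, with
\[
P=\{u\in\RR^3_{\ge0}\mid c_1u_1+c_2u_2+c_3u_3\le q\}\supset S_{7/3}.
\]

We shall use the following remark twice. Let $I$ be the ideal of two distinct points of an affine space. A general diagonal one-parameter subgroup with positive weights degenerates $I$ to a monomial ideal $I_0$ of colength two. Both ideals are complete intersections, so $I^j$ and $I_0^j$ have the same colength. Hence $I^j$ degenerates to $I_0^j$. Therefore, on a space spanned by monomials, $I^j$ imposes at least as many conditions as $I_0^j$.

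\begin{claim}\label{c-curve}
At most one element of $\Sigma$ is centred at a curve. If there is one, then $Y\ne\PP(1,1,2,3)$, and in suitable coordinates this element is $\vl$.
\end{claim}

\begin{proof}
Let $C$ be the union of the one-dimensional centres. It lies in the smooth locus, so $A\cdot C$ is an integer. Put $\gamma=1,1,2$ in the three cases, respectively. A general $G\in|\gamma A|$ is isomorphic to $\PP(1,1,c_3)$ and meets $C$ in $\gamma A\cdot C$ distinct points.

Suppose that there are at least two. Choose a chart $\CC^2\subset G$ containing two of them, with coordinates $s,t$ of weights $1,c_3$, and let $I$ be their ideal. Filter $H^0(-mK_Y)$ by the order of vanishing along $G$. The $j$-th quotient is the space of polynomials in $s,t$ of weighted degree at most $qm-\gamma j$. The corresponding quotient of $R_m$ lies in $I^m$. Replace $I$ by $I_0=(s^2,t)$ or $(s,t^2)$. After scaling by $1/m$, the monomials outside $I_0^m$ fill a triangle of area $1$ with centroid $(2/3,1/3)$ or $(1/3,2/3)$. Summing over $j$, we get
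\[
\lambda\ge\frac6\gamma\Bigl(q-\frac{1+2c_3}3\Bigr)=18,\ 20,\ 14,
\]
respectively. Each value violates the bound.

So if $C\ne\varnothing$, then $\gamma=1$ and $A\cdot C=1$. Such a curve is a line in $\PP^3$, or a curve in $\PP(1,1,1,2)$ that projects isomorphically from the vertex onto a line. In suitable coordinates it is $\{x_2=x_3=0\}$.
\end{proof}

\begin{claim}\label{c-base}
No $v\in\Sigma$ is centred at a smooth point $x\in B$.
\end{claim}

\begin{proof}
Only $Y=\PP(1,1,2,3)$ is concerned. Consider effective $\QQ$-divisors $D\qq-K_X$. The curve $B$ passes through singular points, so it is not the centre of an element of $\Sigma$. By Lemma \ref{term}, $\mult_BD_Y<1$ for some $D$. The number of monomials of degree $7m$ with order at most $m$ along $B$ is $\frac{19}{36}m^3+O(m^2)$, which is less than $\dim R_m$. So $\mult_BD_Y>1$ for some other $D$. A third $D$ contains the divisor $v$ of $X$. A suitable convex combination $D$ of the three satisfies
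\[
\mult_BD_Y=1,\qquad v(D_Y)>a(v,Y),
\]
the inequality by \eqref{crep}.

A general $F\in|A|$ is isomorphic to $\PP(1,2,3)$. Both $F$ and $B$ are smooth at $x$, and $B^2=1/6$ on $F$. We have $D_Y|_F=B+D'$, where $D'\equiv6B$ does not contain $B$. Hence $(D'\cdot B)_x\le1$. Inversion of adjunction \cite{Kk07}, applied twice, shows that $(F,B+D')$ and then $(Y,F+D_Y)$ are log canonical at $x$. So $v(D_Y)\le a(v,Y)+1-v(F)\le a(v,Y)$, a contradiction.
\end{proof}

\begin{claim}
Let $v\in\Sigma$ be centred at a smooth point. Then either $v$ has type $(1,1,1)$, or $Y=\PP(1,1,1,2)$ and $v=\vw$ in suitable coordinates.
\end{claim}

\begin{proof}
By Claim \ref{c-base} we may assume that the centre is the origin of $U$. Suppose that the type is not $(1,1,1)$. Since $260/27>55/6$, Lemmas \ref{loss} and \ref{vols} show that $Y\ne\PP(1,1,2,3)$ and that the type is $(1,1,2)$. Such a valuation depends only on the linear part of the coordinate of weight $2$, up to a scalar. So after an automorphism of $Y$, either $v=\vw$, or $Y=\PP(1,1,1,2)$ and $v=(2,1,1)$.

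If $Y=\PP^3$ and $v=\vw$, then $e_1+e_2+v+2e_0=0$. If $Y=\PP(1,1,1,2)$ and $v=(2,1,1)$, then $e_2+v+2e_0+3e_3=0$. In each case the four vectors generate $\ZZ^3$ and correspond to divisors of $X$. They define a model of $X$ isomorphic to $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$, respectively. This contradicts the maximality of $q(Y)$.
\end{proof}

\begin{claim}
If $Y=\PP(1,1,1,2)$ and $\vw\in\Sigma$, then $\Sigma\subset\{\vk,\vp,\vw\}$.
\end{claim}

\begin{proof}
Let $Y'\to Y$ be the weighted blowup extracting $\vw$. It is a $\QQ$-factorial model of $X$ with two singular points, whose Kawamata divisors are $\vk$ and $\vp$. The space $H^0(-mK_{Y'})$ is spanned by the monomials $x_1^{u_1}x_2^{u_2}x_3^{u_3}$ with $3m\le u_1+u_2+2u_3\le5m$. So the volume of $-K_{Y'}$ is $(5^3-3^3)/2=49$.

Suppose that $\Sigma$ contains a further element. By Corollary \ref{each} for $Y'$, it has type $(0,1,1)$ or $(1,a,b)$ over $Y'$. So all sections in $R_m$ vanish to order at least $m$ at some smooth point $y\in Y'$. We may assume that $y$ lies over $U$.

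We check that $H^0(-mK_{Y'})\to\OO_y/\mm_y^m$ is onto. In the chart with coordinates $x_1$, $x_2/x_1$, $x_3/x_1^2$, the sections, divided by $x_1^{3m}$, include all polynomials of degree at most $m$. The same holds with $x_1$ and $x_2$ exchanged. The remaining smooth points are $(0,0,z)\in U$ with $z\ne0$. For each $(u_1,u_2)$ with $u_1+u_2<m$, the exponent $u_3$ takes at least $m$ consecutive values, and these powers of $x_3$ span $\CC[x_3]/(x_3-z)^m$. This proves surjectivity. Hence $-K_X^3\le49-1=48$, a contradiction.
\end{proof}

\begin{claim}\label{c-last}
At most one element of $\Sigma$ has type $(1,1,1)$. If it occurs together with $\vl$, then $Y=\PP^3$ and its centre lies on the centre of $\vl$.
\end{claim}

\begin{proof}
Suppose that there are two. Put their centres in $U$ and let $I$ be the ideal of the two points. Then $R_m\subset I^{2m}$. Degenerating $I$ to $(x_i^2,x_j,x_k)$, we get $\lambda\ge\Vol(\tau P\cap T_{(1,2,2)})$ for some permutation $\tau$. This volume is $16$ for $\PP^3$, and $16$ or $29/2$ for $\PP(1,1,1,2)$. For $\PP(1,1,2,3)$ it is at least $\Vol(S_{7/3}\cap T_{(1,2,2)})=16-(5/3)^3>55/6$. All three cases are impossible.

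Now suppose that $\Sigma$ contains $\vl$ and a divisor of type $(1,1,1)$ with centre $x$. If $Y=\PP^3$ and $x$ is not on the line, take $x=(0:0:0:1)$. The two divisors exclude disjoint sets of monomials, so $\lambda\ge10+8$. If $Y=\PP(1,1,1,2)$, take $x\in U$. The torus fixes $\vl$ and degenerates $x$ to the origin. By semicontinuity, $\lambda\ge\Vol\bigl(P\cap(T_{(0,1,1)}\cup S_2)\bigr)=12+4$. Both estimates violate the bounds.
\end{proof}

\subsection{Conclusion}
By Claims \ref{c-curve}--\ref{c-last}, in suitable coordinates $\Sigma$ is contained in one of the four sets $\Sigma_0$ below.
\[
\begin{array}{c|c|l}
Y&\Sigma_0&\text{vertices of the section }h=0\\ \hline
\PP^3&\vp,\vl&(1,0),\,(1,1),\,(0,1),\,(-\frac12,-\frac12)\\[2pt]
\PP(1,1,1,2)&\vk,\vl&(1,0),\,(1,1),\,(0,1),\,(-\frac12,-1),\,(0,-1)\\[2pt]
\PP(1,1,2,3)&\vk,\vk',\vp&(1,0),\,(0,1),\,(-1,-1),\,(-1,-\frac32),\,(0,-1)\\[2pt]
\PP(1,1,1,2)&\vk,\vp,\vw&(1,1),\,(1,2),\,(0,1),\,(-1,-2),\,(0,-1)
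\end{array}
\]
Define a linear form on $\ZZ^3$ by $h(n)=n_1$ in the first three rows and by $h(n)=n_1-n_2$ in the last. The convex hull of $\{e_0,\dots,e_3\}\cup\Sigma_0$ lies in $|h|\le1$ and meets each plane $h=\pm1$ in a point or a primitive segment. Its section by $h=0$ is shown in the table, in the coordinates $(n_2,n_3)$. We see that all the given vectors are vertices, and that the only other lattice point of the hull is the origin. This property passes to every subset $\Sigma\subset\Sigma_0$. It means that $Y_\Sigma$ is a terminal Fano threefold whose invariant divisors are $e_0,\dots,e_3$ and the elements of $\Sigma$ (see \cite{Kas}). So $X$ and $Y_\Sigma$ are isomorphic in codimension one, and therefore isomorphic.

The degree of $Y_\Sigma$ is the volume of the part of $P$ where $\langle n,u\rangle\ge n_1+n_2+n_3-1$ for all $n\in\Sigma$. The volumes removed from $P$ are as follows.
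\begin{itemize}
\item On $\PP^3$, the vectors $\vp$ and $\vl$ remove $8$ and $10$, with overlap $4$.
\item On $\PP(1,1,1,2)$, the vectors $\vk$, $\vp$, $\vl$, $\vw$ remove $1/2$, $8$, $12$, $27/2$. The part removed by $\vk$ does not overlap the others, while $\vp$ and $\vw$ together remove $14$.
\item On $\PP(1,1,2,3)$, the vectors $\vk$, $\vk'$, $\vp$ remove $1/6$, $1/2$, $8$, without overlaps.
\end{itemize}
The set $\{\vk,\vp,\vw\}$ gives degree exactly $48$. The other subsets give the $21$ entries of Theorem \ref{class}.

Finally, the degree and $\rk\Cl X$ distinguish the $25$ varieties except in three cases. In degree $54$ and rank $2$ we have $Q_0$, $\PP^1\times\PP^2$ and the blowup of $\PP^3$ along a line, which are pairwise non-isomorphic. In degree $50$ we have the smooth Fano threefolds 3-29 and 3-30 of the Mori--Mukai list (see \cite{IP}). In degree $97/2$ and rank $3$, the polytope for $\{\vk,\vw\}$ has two pairs of opposite vertices, and the polytope for $\{\vp,\vw\}$ has only one. Theorem \ref{class} is proved, and with it Theorem \ref{main}.\qed

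\end{document}
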